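\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{remark}[thm]{REMARK}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Gg}{\mathfrak{G}_{\rm geom}(f)}
\newcommand{\Ga}{\mathfrak{G}_{\rm arith}(f)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Settled elements in $p$-adic affine groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The iterated preimages of a point under a polynomial over a number field form a rooted tree with a Galois action. For quadratic polynomials, a conjecture of Boston and Jones predicts that settled automorphisms are dense in the image of this action. Cortez and Lukina proved the generic form of the conjecture when the post-critical orbit is strictly pre-periodic of length $2$. They deduced it from the density of settled elements in the normalizer of a maximal torus acting on the $p$-ary tree. We give a short, self-contained proof of both results. It rests on one observation: if $g$ is an invertible affine map of the $p$-adic integers, then every vertex moved by $g^{p(p-1)}$ lies in a stable cycle of $g$. The argument also covers every specialization of these polynomials outside the post-critical orbit, and normalizers in all spherically homogeneous trees.
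\end{abstract}

\maketitle

\section{Introduction}

Iterating a polynomial over a number field produces an action of the absolute Galois group on a rooted tree. Boston and Jones \cite{BJ07,BJ09,JB12} proposed that, in the quadratic case, the image of this action has a dense subset of \emph{settled} elements. Cortez and Lukina \cite{CL} proved this generically for the conjugates of the Chebyshev polynomial $x^2-2$, as a consequence of a theorem on normalizers of maximal tori. The purpose of this paper is to give a simpler proof of these results, which are Theorems \ref{thm-normalizer}, \ref{thm-weyl} and \ref{thm-main} below.

Sections \ref{subsec-settled} and \ref{subsec-tori} introduce the objects involved. Section \ref{subsec-results} states the results on polynomials and compares our proof with earlier ones.

\subsection{Arboreal representations and settled elements}\label{subsec-settled}
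Let $T$ be a rooted tree with levels $V_0,V_1,\ldots$, which is \emph{spherically homogeneous}: the number of children of a vertex is finite, at least $2$, and depends only on its level. If this number is always $d$, the tree is \emph{$d$-ary}. In the profinite group $\Aut(T)$, a basic neighborhood of $g$ consists of the automorphisms which agree with $g$ on a given level.

\begin{defn}[\cite{BJ09}]
A cycle of $g\in\Aut(T)$ in $V_n$ is \emph{stable} if, for each $m>n$, the vertices of $V_m$ above it form a single cycle of $g$. The element $g$ is \emph{settled} if the proportion of vertices of $V_n$ lying in stable cycles tends to $1$ as $n\to\infty$. A subgroup of $\Aut(T)$ is \emph{densely settled} if its settled elements are dense in it.
\end{defn}

Let $K$ be a number field, and let $f\in K[x]$ be quadratic with critical point $c$ and post-critical orbit $P_c=\{f^n(c): n\geq 1\}$. Let $\alpha$ be either a transcendental $t$ or an element of $K\setminus P_c$. The sets $V_n=f^{-n}(\alpha)$ are the levels of a binary tree $T$, in which the parent of $\beta$ is $f(\beta)$. The Galois action on $T$ is the \emph{arboreal representation}
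$$\rho_{f,\alpha}\colon \Gal\bigl(\overline{K(\alpha)}/K(\alpha)\bigr)\to\Aut(T).$$
The image of $\rho_{f,t}$ is the \emph{arithmetic iterated monodromy group} $\Ga$. The automorphisms fixing $\overline K$ pointwise map onto the \emph{geometric iterated monodromy group} $\Gg$. The conjecture of Boston and Jones concerns the image of $\rho_{f,\alpha}$ for $\alpha\in K=\QQ$. Its generic form asks whether $\Ga$ is densely settled.

\subsection{Maximal tori and their normalizers}\label{subsec-tori}
We use the terminology of \cite{CL}, and write $N(\cG)$ for the normalizer in $\Aut(T)$ of a subgroup $\cG$.

\begin{defn}
An element $a\in\Aut(T)$ is \emph{minimal} if it acts on every level as a single cycle. The closed group $\cA=\overline{\langle a\rangle}$ is then the \emph{maximal torus} generated by $a$. Its \emph{absolute Weyl group} is $W(\cA)=N(\cA)/\cA$, and its \emph{Weyl group relative to} a closed subgroup $\cG\supset\cA$ is $W(\cA,\cG)=(N(\cA)\cap\cG)/\cA$.
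\end{defn}

\begin{thm}[{\cite[Theorem 1.9]{CL}}]\label{thm-normalizer}
For every prime $p$ and every minimal automorphism $a$ of the $p$-ary tree, the group $N(\overline{\langle a\rangle})$ is densely settled.
\end{thm}

\subsection{Main results}\label{subsec-results}
The orbit $P_c$ is \emph{strictly pre-periodic of length $2$} if $f^3(c)=f^2(c)\neq f(c)$.

\begin{thm}[{\cite[Theorem 1.11]{CL}}]\label{thm-weyl}
Let $f$ be a quadratic polynomial over a number field $K$, with $P_c$ strictly pre-periodic of length $2$. Let $a\in\Gg$ be minimal, and put $\cA=\overline{\langle a\rangle}$. Then:
\begin{enumerate}
\item $W(\cA,\Gg)$ has order $2$.
\item $W(\cA,N(\Gg))=W(\cA)$.
\item $W(\cA,\Ga)$ has finite index in $W(\cA)$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.12]{CL}}]\label{thm-main}
Let $f$ be a quadratic polynomial over a number field $K$, with $P_c$ strictly pre-periodic of length $2$. Then:
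\begin{enumerate}
\item $\Gg$ is not densely settled.
\item $N(\Gg)$ is densely settled.
\item $\Ga$ is densely settled.
\end{enumerate}
\end{thm}

All these groups consist of affine maps $g(x)=ux+b$ of the $p$-adic integers. We show that a vertex outside the stable cycles of $g$ must be fixed by $g^{p(p-1)}$. It therefore solves a linear congruence, and for all but finitely many $u$ the number of solutions is bounded independently of the level. Beyond elementary algebra and Galois theory, the proofs use only the irreducibility of the cyclotomic polynomials.

The proof in \cite[Sections 5--8]{CL} constructs a countable dense subset of the normalizer and describes settledness through orbit closures. It then computes cycle lengths case by case, using a quoted lemma on valuations of geometric sums, and passes to polynomials through Pink's classification \cite{Pink}. None of these steps is needed here. Ejder and Ko\c{c}ak \cite[Theorem 1.2]{EK} gave a second treatment of the normalizer for $p=2$, by wreath recursions. They bound the number of vertices outside stable cycles, and their bound is half the one in Proposition \ref{prop-settled}.

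Several of our ingredients are known. The affine structure of the normalizer appears in \cite[Proposition 1.6.3]{Pink} for $p=2$. Affine coordinates and the passage to a power of $g$ are used in \cite[Section 7]{CL}. Lemma \ref{lemma-cycle} is a form of the classical period computation for linear congruential generators \cite{HD}, and of the principle that a growing cycle keeps growing \cite{DZ}. Much finer descriptions of $p$-adic affine dynamics are given in \cite{CP,FLYZ}. The Chebyshev groups are determined in \cite{Pink}, and their dense settledness for polynomials in $\ZZ[x]$ goes back to \cite{BJ09}; we recompute them with the classical substitution $x=y+y^{-1}$. Our contribution is the reduction to counting the fixed vertices of one power, which treats all primes and all vertices alike.

The same argument gives two statements beyond those of \cite{CL}.

\begin{thm}\label{thm-extra}
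\leavevmode
\begin{enumerate}
\item For $f$ as in Theorem \ref{thm-main} and every $\alpha\in K\setminus P_c$, the image of $\rho_{f,\alpha}$ is densely settled.
\item Theorem \ref{thm-normalizer} holds for every spherically homogeneous tree.
\end{enumerate}
\end{thm}

We do not revisit the partial results of \cite[Theorems 1.13--1.15]{CL} on longer post-critical orbits, where the monodromy groups are no longer affine.

Section \ref{sec-affine} identifies the normalizer, and Section \ref{sec-stable} proves Theorem \ref{thm-normalizer}. Section \ref{sec-img} proves Theorems \ref{thm-weyl}, \ref{thm-main} and \ref{thm-extra}(1). Section \ref{sec-general}, which is not needed for these results, proves Theorem \ref{thm-extra}(2).

\section{The normalizer of a maximal torus as an affine group}\label{sec-affine}

Fix a prime $p$, and let $\ord$ be the $p$-adic valuation. Let $T_p$ be the $p$-ary tree with levels $V_n=\ZZ/p^n\ZZ$, in which the parent of a residue class is its reduction. The infinite paths from the root are the elements of $\ZZ_p$, and automorphisms act on them continuously. The maps
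$$x\mapsto ux+b,\qquad u\in\ZZ_p^\times,\ b\in\ZZ_p,$$
form a subgroup $\Aff(\ZZ_p)$ of $\Aut(T_p)$. We call $u$ the \emph{multiplier}. It defines a homomorphism onto $\ZZ_p^\times$, whose kernel is the group $\cA_p$ of translations. Since $\ZZ$ is dense in $\ZZ_p$, the compact group $\cA_p$ is the maximal torus generated by $x\mapsto x+1$.

\begin{lemma}\label{lemma-affine}
If $a$ is a minimal automorphism of a $p$-ary tree $T$, then some isomorphism $T\cong T_p$ carries $a$ to $x\mapsto x+1$. Moreover, $N(\cA_p)=\Aff(\ZZ_p)$.
\end{lemma}

\begin{proof}
Choose a path $(\xi_n)_{n\geq0}$ from the root of $T$, and label the vertex $a^j(\xi_n)$ by $j\bmod p^n$. This is the required isomorphism.

Being a kernel, $\cA_p$ is normal in $\Aff(\ZZ_p)$. Conversely, an element $g\in N(\cA_p)$ conjugates $x\mapsto x+1$ to a translation $x\mapsto x+u$, so that $g(x+1)=g(x)+u$. Hence $g(x)=ux+g(0)$ on $\ZZ$, and on $\ZZ_p$ by continuity. As $g$ permutes each level, $u$ is a unit.
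\end{proof}

\section{Stable cycles and densely settled affine groups}\label{sec-stable}

To show that a vertex $v\in V_n$ lies in a stable cycle of $g$, it is enough to check that, for each $m>n$, the vertices of $V_m$ above $v$ belong to one cycle of $g$. Indeed, that cycle is $g$-invariant, so it consists of all the vertices of $V_m$ above the cycle of $v$.

\begin{lemma}\label{lemma-cycle}
Let $h\in\Aff(\ZZ_p)$ have multiplier $w\equiv1\pmod{p^2}$. Let $x\in\ZZ_p$ and $e=\ord(h(x)-x)$. For every $m>e$, the cycle of $h$ through $x\bmod p^m$ consists of all the vertices of $V_m$ above $x\bmod p^e$.
\end{lemma}

\begin{proof}
Summing $h^{j+1}(x)-h^j(x)=w^j(h(x)-x)$ over $0\leq j<p$ gives
$$h^p(x)-x=(1+w+\cdots+w^{p-1})\,(h(x)-x).$$
The first factor is $p$ modulo $p^2$, so it has valuation $1$. The multiplier of $h^p$ is again $1$ modulo $p^2$, so by induction $\ord(h^{p^i}(x)-x)=e+i$ for all $i\geq0$. Thus the length of the cycle through $x\bmod p^m$ divides $p^{m-e}$ but not $p^{m-e-1}$, and so equals $p^{m-e}$. This cycle lies above the fixed vertex $x\bmod p^e$, and only $p^{m-e}$ vertices of $V_m$ do so.
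\end{proof}

\begin{prop}\label{prop-settled}
Let $g\in\Aff(\ZZ_p)$ have multiplier $u$, and put $k=p(p-1)$. Every vertex moved by $g^k$ lies in a stable cycle of $g$. If $u^k\neq1$, then each level has at most $p^{\ord(u^k-1)}$ vertices outside the stable cycles, and so $g$ is settled.
\end{prop}

\begin{proof}
The group $(\ZZ/p^2\ZZ)^\times$ has order $k$, so Lemma \ref{lemma-cycle} applies to $h=g^k$. If $h$ moves $x\bmod p^n$, then $e<n$. Hence, for each $m>n$, the vertices of $V_m$ above $x\bmod p^n$ belong to one cycle of $h$, and therefore to one cycle of $g$. This proves the first claim.

Write $h(x)=u^kx+b$. The fixed vertices of $h$ in $V_n$ are the solutions of $(u^k-1)x\equiv-b\pmod{p^n}$, and there are at most $p^{\ord(u^k-1)}$ of them.
\end{proof}

\begin{prop}\label{prop-dense}
A subgroup $\cG$ of $\Aff(\ZZ_p)$ with infinitely many multipliers is densely settled.
\end{prop}

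\begin{proof}
Let $g\in\cG$ and $n\geq1$. The elements of $\cG$ which agree with $g$ on $V_n$ form a coset of a subgroup of finite index, so they too have infinitely many multipliers. The equation $u^{p(p-1)}=1$ has finitely many solutions in $\ZZ_p$. By Proposition \ref{prop-settled}, the coset contains a settled element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-normalizer}]
Lemma \ref{lemma-affine} identifies $N(\overline{\langle a\rangle})$ with $\Aff(\ZZ_p)$, and Proposition \ref{prop-dense} applies to this group.
\end{proof}

\section{Iterated monodromy groups of Chebyshev polynomials}\label{sec-img}

Let $f$ be as in Theorem \ref{thm-main}. An affine change of variable over $K$ identifies the trees of preimages together with their Galois actions, so we may assume $f(x)=x^2+\gamma$. Then $\gamma^2+\gamma$ and $\gamma$ are distinct and have the same image under $f$, so $\gamma^2+\gamma=-\gamma\neq0$. Thus $f(x)=x^2-2$ and $P_c=\{-2,2\}$.

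Let $\alpha=t$ or $\alpha\in K\setminus\{\pm2\}$, and put $\Gamma=\Gal\bigl(\overline{K(\alpha)}/K(\alpha)\bigr)$. Choose primitive $2^n$-th roots of unity $\zeta_n$ with $\zeta_{n+1}^2=\zeta_n$, for $n\geq0$. The cyclotomic character $\chi\colon\Gamma\to\ZZ_2^\times$ is defined by $\sigma(\zeta_n)=\zeta_n^{\chi(\sigma)}$. It is onto for $\Gal(\overline\QQ/\QQ)$, because the cyclotomic polynomials are irreducible, and $\Gamma$ surjects onto $\Gal(\overline K/K)$. Hence
\begin{equation}\label{eq-index}
[\ZZ_2^\times:\chi(\Gamma)]\leq[K:\QQ].
\end{equation}

\begin{lemma}\label{lemma-chebyshev}
The tree of preimages of $\alpha$ can be identified with $T_2$ so that:
\begin{enumerate}
\item Each $\sigma\in\Gamma$ acts as an affine map with multiplier $\pm\chi(\sigma)$.
\item For $\alpha=t$, we have $\Gg=\{x\mapsto\pm x+b : b\in\ZZ_2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $y_0,y_1,\ldots$ with $y_0+y_0^{-1}=\alpha$ and $y_{n+1}^2=y_n$, and set
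$$\beta_{n,j}=\zeta_n^jy_n+(\zeta_n^jy_n)^{-1},\qquad j\in\ZZ/2^n\ZZ.$$
Since $f(y+y^{-1})=y^2+y^{-2}$, we have $f(\beta_{n+1,j})=\beta_{n,j}$. An equality $\beta_{n,i}=\beta_{n,j}$ with $i\neq j$ would force $\zeta_n^iy_n=(\zeta_n^jy_n)^{-1}$, hence $y_0=y_0^{-1}$ and $\alpha=\pm2$. So the $\beta_{n,j}$ are the $2^n$ points of $f^{-n}(\alpha)$, and the labels $j$ identify the tree with $T_2$.

Let $\sigma\in\Gamma$. Then $\sigma(y_0)=y_0^\varepsilon$ with $\varepsilon=\pm1$, so the elements $\sigma(y_n)^\varepsilon$ form another compatible system of $2^n$-th roots of $y_0$. Hence there is $b\in\ZZ_2$ with
\begin{equation}\label{eq-sigma}
\sigma(y_n)=(\zeta_n^by_n)^\varepsilon\qquad\text{for all }n\geq0.
\end{equation}
It follows that $\sigma(\zeta_n^jy_n)=(\zeta_n^{\varepsilon\chi(\sigma)j+b}y_n)^\varepsilon$, so $\sigma$ acts on the labels by $j\mapsto\varepsilon\chi(\sigma)j+b$. This proves (1).

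Let $\alpha=t$. If $\sigma$ fixes $\overline K$, then $\chi(\sigma)=1$, which gives one inclusion in (2). Conversely, for any $\varepsilon$ and $b$, formula \eqref{eq-sigma} defines compatible $\overline K$-automorphisms of the rational function fields $\overline K(y_n)$. They fix $t$, so they extend to an element of $\Gamma$, which acts by $j\mapsto\varepsilon j+b$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-extra}(1)]
By Lemma \ref{lemma-chebyshev}(2), the complement of the closed subgroup $\cA_2$ in $\Gg$ consists of the involutions $x\mapsto-x+b$. An involution has no stable cycle, so this nonempty open subset of $\Gg$ has no settled element. This proves Theorem \ref{thm-main}(1).

The nontrivial translations are exactly the elements of infinite order in $\Gg$, so $N(\Gg)\subset N(\cA_2)=\Aff(\ZZ_2)$. On the other hand, $\Gg$ is normal in $\Aff(\ZZ_2)$, since it is the preimage of $\{\pm1\}$ under the multiplier. Therefore
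\begin{equation}\label{eq-normalizer}
N(\Gg)=N(\cA_2)=\Aff(\ZZ_2),
\end{equation}
and Proposition \ref{prop-dense} gives Theorem \ref{thm-main}(2).

By Lemma \ref{lemma-chebyshev}(1) and \eqref{eq-index}, the image of $\rho_{f,\alpha}$ is a subgroup of $\Aff(\ZZ_2)$ with infinitely many multipliers. It is densely settled by Proposition \ref{prop-dense}. This is Theorem \ref{thm-main}(3) for $\alpha=t$, and Theorem \ref{thm-extra}(1) for $\alpha\in K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-weyl}]
A minimal $a\in\Gg$ has infinite order and moves the vertices of $V_1$. So it is a translation by a unit, and $\cA=\cA_2$. By Lemma \ref{lemma-affine}, the multiplier identifies $W(\cA)$ with $\ZZ_2^\times$. By Lemma \ref{lemma-chebyshev} and \eqref{eq-normalizer}, it identifies the Weyl groups relative to $\Gg$, $N(\Gg)$ and $\Ga$ with $\{\pm1\}$, $\ZZ_2^\times$ and $\{\pm1\}\chi(\Gamma)$ respectively. The last group has finite index by \eqref{eq-index}.
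\end{proof}

\section{Maximal tori in spherically homogeneous trees}\label{sec-general}

The Chinese remainder theorem reduces the general case to Lemma \ref{lemma-cycle}.

\begin{proof}[Proof of Theorem \ref{thm-extra}(2)]
Put $q_m=|V_m|$. The proof of Lemma \ref{lemma-affine} identifies $V_m$ with $\ZZ/q_m\ZZ$, and shows that the elements of $N(\overline{\langle a\rangle})$ act on each level by invertible affine maps. Conversely, every invertible affine map of $\widehat\ZZ=\prod_p\ZZ_p$ induces an element of this normalizer.

Fix $g$ in the normalizer and $n\geq1$. Choose integers $u\geq2$ and $b$ such that $g(x)=ux+b$ on $V_n$. Let $g'$ act on $\ZZ_p$ by $x\mapsto ux+b$ if $p\mid q_n$, and by $x\mapsto x+1$ otherwise. Then $g'$ agrees with $g$ on $V_n$, and it remains to show that $g'$ is settled.

Let $k$ be the order of $(\ZZ/q_n^2\ZZ)^\times$, and write $(g')^k=(h_p)_p$. Each $h_p$ has multiplier $1$ modulo $p^2$, so by Lemma \ref{lemma-cycle} its cycle lengths are powers of $p$. Write $V_m=\prod_p\ZZ/p^{e_p(m)}\ZZ$. Cycles in different factors have coprime lengths, so the cycles of $(g')^k$ are the products of cycles of the $h_p$. By Lemma \ref{lemma-cycle}, a vertex $v\in V_m$ therefore lies in a stable cycle of $g'$ provided that, for each prime $p$, one of the following holds:
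\begin{enumerate}
\item[(a)] $h_p$ is transitive modulo every power of $p$;
\item[(b)] $e_p(\ell)=e_p(m)$ for all $\ell\geq m$;
\item[(c)] $h_p$ moves the $p$-component of $v$.
\end{enumerate}
If $p\nmid kq_n$, then $h_p(x)=x+k$ satisfies (a). For each of the finitely many other primes, either (b) holds for all large $m$, or $e_p(m)\to\infty$. The map $h_p$ has multiplier $u^k\neq1$ or is the translation by $k$, so it fixes a bounded number of classes modulo the powers of $p$. Thus, if $e_p(m)\to\infty$, the proportion of vertices of $V_m$ which fail (c) tends to $0$. Hence $g'$ is settled.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ07}
N.~Boston and R.~Jones, \emph{Arboreal Galois representations}, Geom. Dedicata \textbf{124} (2007), 27--35.

\bibitem{BJ09}
N.~Boston and R.~Jones, \emph{The image of an arboreal Galois representation}, Pure Appl. Math. Q. \textbf{5} (2009), 213--225.

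\bibitem{CP}
Z.~Coelho and W.~Parry, \emph{Ergodicity of $p$-adic multiplications and the distribution of Fibonacci numbers}, in: Topology, ergodic theory, real algebraic geometry, Amer. Math. Soc. Transl. Ser.~2, vol.~202, 2001, 51--70.

\bibitem{CL}
M.~I.~Cortez and O.~Lukina, \emph{Settled elements in profinite groups}, Adv. Math. \textbf{404} (2022), Paper No.~108424; arXiv:2106.00631.

\bibitem{DZ}
D.~L.~DesJardins and M.~E.~Zieve, \emph{Polynomial mappings mod $p^n$}, arXiv:math/0103046.

\bibitem{EK}
\"O.~Ejder and D.~Ko\c{c}ak, \emph{Settled elements in arboreal Galois groups of quadratic PCF polynomials}, arXiv:2604.04524.

\bibitem{FLYZ}
A.-H.~Fan, M.-T.~Li, J.-Y.~Yao and D.~Zhou, \emph{Strict ergodicity of affine $p$-adic dynamical systems on $\ZZ_p$}, Adv. Math. \textbf{214} (2007), 666--700.

\bibitem{HD}
T.~E.~Hull and A.~R.~Dobell, \emph{Random number generators}, SIAM Rev. \textbf{4} (1962), 230--254.

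\bibitem{JB12}
R.~Jones and N.~Boston, \emph{Settled polynomials over finite fields}, Proc. Amer. Math. Soc. \textbf{140} (2012), 1849--1863.

\bibitem{Pink}
R.~Pink, \emph{Profinite iterated monodromy groups arising from quadratic polynomials}, arXiv:1307.5678.

\end{thebibliography}

\end{document}
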